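\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{Obstructions to Quantising Coisotropic Subalgebras and
Differential Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a coisotropic subalgebra of a Lie bialgebra need not have
a quantisation. In the Borel subalgebra of $E_{10}$, and of many other
Kac--Moody algebras, we construct a finitely generated coisotropic
subalgebra which is not the classical limit of a coideal subalgebra of
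any quantised enveloping algebra. The theorem of Etingof and Kazhdan
therefore does not extend to coisotropic subalgebras. The obstruction
is a $36$-dimensional module in the shape of a staircase. As a second
application we give, on the standard Poisson--Lie group $GL_n$ with
$n\ge 40$, a flat, Poisson-compatible, left-covariant preconnection
which is not the limit of a differential calculus on any quantisation
of the group.
\end{abstract}

\section{Introduction}

Lie bialgebras are the classical limits of quantised enveloping
algebras \cite{Dr}. Answering a question of Drinfeld \cite{Dr2},
Etingof and Kazhdan \cite{EK} proved that every Lie bialgebra, of
finite or infinite dimension, is such a limit. Their construction is
functorial, so it turns Lie sub-bialgebras into Hopf subalgebras.
Quantum homogeneous spaces, however, are described by one-sided coideal
subalgebras, and the classical limits of these are coisotropic
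subalgebras \cite{CG}. The relative form of Drinfeld's question asks
whether every coisotropic subalgebra arises in this way.

Many families have been quantised. Symmetric pairs were treated by
Letzter \cite{Le} and, for Kac--Moody algebras, by Kolb \cite{Ko}.
Heckenberger and Schneider \cite{HS} classified the coideal subalgebras
of a quantum Borel algebra of finite type which contain the Cartan
part. The coisotropic subalgebras found by Zambon \cite{Za} were
studied from this point of view by Ohayon \cite{Oh}. For general
Poisson manifolds, on the other hand, there are obstructions to
quantising a coisotropic submanifold as a module; see Bordemann
\cite{Bo} and Willwacher \cite{Wi}. We do not know of an earlier
example of a coisotropic subalgebra which fails to be quantisable in
every quantisation of the ambient Lie bialgebra.

A parallel question concerns differential calculi. To first order, a
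deformed calculus is described by a Poisson-compatible preconnection,
and associativity forces this preconnection to be flat \cite{Ha,BM}.
Majid and Tao \cite{MT} identified the flat left-covariant ones on a
Poisson--Lie group with pre-Lie structures on the dual Lie algebra.
They showed that such a structure extends to all orders when the
quantum group is an enveloping algebra. Their work leaves open whether
the same is true for other Poisson--Lie groups.

We answer both questions in the negative. The idea comes from Oeckl's
classification of calculi on $U_q(\lie b_+)$ \cite{Oe}. There a
submodule is separated by degree and becomes a staircase. Its corners
carry pairwise distinct factors $1-q^{1-n}g$, which turn into
$H+n-1$ in the dual classical limit. With one variable, any finite set
of corners is allowed on both sides of the limit. We use two
variables. The Serre relations then force the corners onto a curve of
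bidegree $(1,1)$, and this condition is not preserved by $n\mapsto q^n$.

In section \ref{sec:stair} we construct a staircase module $W$ and show
that it has no $q$-deformation. Section \ref{sec:any} extends this from
the Drinfeld--Jimbo relations to arbitrary quantisations.

In section \ref{sec:cois} we place $W$ among the generators of a
coisotropic subalgebra of a Kac--Moody Borel algebra, and prove that a
quantisation of the subalgebra would deform $W$. This gives the main
result, theorem \ref{thm:cois}. The Lie bialgebras in it are infinite
dimensional, and we do not decide the finite dimensional case.

Section \ref{sec:calc} treats differential calculi, with a
counterexample on a finite dimensional group. The scope of the results
is discussed in section \ref{sec:rem}. We first fix notation and state
the facts we take from the literature.

\subsection{Conventions}

We put $R=\C[[\hbar]]$. A free $R$-module means a topologically free
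one, and sums and tensor products of $R$-modules are $\hbar$-adically
completed. A bar denotes reduction modulo $\hbar$. We write
$x\wedge y=x\otimes y-y\otimes x$.

Let $D$ be an endomorphism of a free $R$-module $M$ such that $\bar D$
is locally finite. The \emph{generalised eigenspace} $M^a$, for
$a\in\C$, consists of the $m$ with $(D-a)^km\to0$ as $k\to\infty$.
The following facts are proved in the appendix.
\begin{itemize}
\item[(E1)] $M=\bigoplus_a M^a$. Each $M^a$ is free and reduces to the
generalised $a$-eigenspace of $\bar D$.
\item[(E2)] A map intertwining two such endomorphisms preserves
generalised eigenspaces.
\item[(E3)] Generalised eigenvalues add under any bilinear product for
which the endomorphisms obey the Leibniz rule.
\end{itemize}

\subsection{The Lie Bialgebras and their Duals}

Let $\lie g$ be the Kac--Moody algebra of a symmetric generalised Cartan
matrix $(a_{ij})$, see \cite{Ka}. The coroots $h_i\in\lie h$ are linearly
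independent, and so are the simple roots $\alpha_i\in\lie h^*$. We
allow $\lie h$ to be larger than minimal, so that $\lie{gl}_n$ is
included. We put $(\alpha_i,\alpha_j)=a_{ij}$ and
$h_\beta=\sum k_ih_i$ for $\beta=\sum k_i\alpha_i$. The standard
cobracket is
\[
\delta\lie h=0,\qquad \delta e_i=e_i\wedge h_i,\qquad
\delta f_i=f_i\wedge h_i ,
\]
and the Borel subalgebra $\lie b=\lie h\oplus\lie n$ is a
sub-bialgebra.

The graded dual of $\lie n$ is the Lie algebra $\lie n_-$
\cite[Example 3.2]{Dr}. It is generated by the homogeneous functionals
$\xi_i$ with $\xi_i(e_i)=\frac12$, which correspond to the $f_i$. For
$\lambda\in\lie h^*$ and $x\in\lie g_\beta$ with $\beta>0$, the cocycle
identity for $\delta$ gives
\begin{equation}
(\id\otimes\lambda)\delta x=\lambda(h_\beta)x,\qquad
(\id\otimes\xi_i)\delta x=[f_i,x]\quad\text{if }\beta\ne\alpha_i .
\label{eq:coact}
\end{equation}

We always assume that the nodes $1,2,3$ form a diagram of type $A_3$,
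so $a_{12}=a_{23}=-1$ and $a_{13}=0$. Let $\lie u\subset\lie b$ be the
sum of the positive root spaces not belonging to this $\lie{sl}_4$.
Then $\lie b_3=\lie b/\lie u$ is a finite dimensional Lie bialgebra.

From now on $\lie a$ denotes the dual Lie bialgebra of either
$\lie b_3$ or $\lie{gl}_n$. In both cases
\[
\lie a=\lie h^*\ltimes(\lie m\oplus\lie m') ,
\]
where $\lie m$ is generated by the $\xi_i$ and is a copy of the
strictly lower triangular matrices of size $4$, respectively $n$. For
$\lie b_3$ we have $\lie m'=0$. For $\lie{gl}_n$ it is a second copy
of $\lie m$, commuting with the first and generated by functionals
$\xi_i'$ dual to the $f_i$. We grade $\lie a$ by giving both $\xi_i$ and
$\xi_i'$ the degree $\alpha_i$. Then $\lambda\in\lie h^*$ acts in degree
$\beta$ by $-\lambda(h_\beta)$. Up to terms of strictly higher degree,
\begin{equation}
\delta\lambda=0,\qquad \delta\xi_i=\alpha_i\wedge\xi_i,\qquad
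\delta\xi_i'=-\alpha_i\wedge\xi_i' .
\label{eq:dualcob}
\end{equation}

\subsection{Quantisations and Duality}

A \emph{quantisation} of a Lie bialgebra $\lie l$ is a Hopf algebra
$U$, free over $R$, such that $\bar U=U(\lie l)$ and
$\hbar^{-1}(\Delta-\Delta^{op})\tilde x$ reduces to $\delta x$ for every
lift $\tilde x$ of $x\in\lie l$. The antipode exists automatically,
since convolution inverses lift modulo powers of $\hbar$.

A subalgebra $\lie k\subset\lie l$ is \emph{coisotropic} if
$\delta\lie k\subset\lie k\wedge\lie l$. A \emph{quantisation of
$\lie k$ in $U$} is a closed $R$-subalgebra $C\subset U$ with
\[
C\cap\hbar U=\hbar C,\qquad \bar C=U(\lie k),\qquad
\Delta C\subset C\otimes U .
\]
The antipode exchanges right and left coideal subalgebras, so the
choice of side is immaterial.

Suppose that $\lie l$ is finite dimensional. Then $O=\Hom_R(U,R)$
deforms the algebra of functions on the formal group of $\lie l$. Let
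$O^+$ consist of the $\phi$ with $\phi(1)=0$, and let $O^\vee$ be the
$\hbar$-adic completion of the $R$-algebra generated by
$\hbar^{-1}O^+$. The quantum duality principle \cite[\S7]{Dr},
\cite{Ga} states that $O^\vee$ is a quantisation of $\lie l^*$, in which
$\hbar^{-1}\phi$ reduces to $\bar\phi|_{\lie l}$. We use it as follows.
\begin{itemize}
\item[(D)] If $M$ is an $O$-module, free over $R$, and
$O^+M\subset\hbar M$, then $M$ is an $O^\vee$-module.
\end{itemize}

\section{A Staircase and its $q$-Deformation}
\label{sec:stair}

Consider the set
\[
P=\{(m,n)\in\Z^2\;|\;0\le m\le3,\ n\le7,\ 2m+n\ge6\}.
\]
Its \emph{corners} are the four points $(m,6-2m)$. Let $P'$ be the
complement of the corners in $P$. The function $2m+n-6$ takes the
following values on $P$.
\[
\begin{array}{c|cccc}
 & m=0 & 1 & 2 & 3\\ \hline
n=7 & 1 & 3 & 5 & 7\\
6 & 0 & 2 & 4 & 6\\
5 &   & 1 & 3 & 5\\
4 &   & 0 & 2 & 4\\
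3 &   &   & 1 & 3\\
2 &   &   & 0 & 2\\
1 &   &   &   & 1\\
0 &   &   &   & 0
\end{array}
\]
Let $W$ be the $36$-dimensional $\Z^3$-graded space with a basis vector
$u_{mn}$ of degree $(m,0,n)$ for each $(m,n)\in P$, and a basis vector
$u'_{mn}$ of degree $(m,1,n)$ for each $(m,n)\in P'$. Symbols with
indices outside these sets denote zero. We define
\begin{align*}
\xi_1u_{mn}&=u_{m+1,n}, & \xi_3u_{mn}&=u_{m,n+1}, &
\xi_2u_{mn}&=(2m+n-6)\,u'_{mn},\\
\xi_1u'_{mn}&=u'_{m+1,n}, & \xi_3u'_{mn}&=u'_{m,n+1}, &
\xi_2u'_{mn}&=0
\end{align*}
on the basis vectors.

\begin{lem}
\label{lem:class}
(a) These operators make $W$ a module over the negative nilpotent
subalgebra of $\lie{sl}_4$, with $f_i$ acting as $\xi_i$.

(b) Let $V$ be a finite dimensional simple $\lie{sl}_4$-module whose
lowest weight $\gamma$ satisfies $\gamma(h_1)\le-3$,
$\gamma(h_2)\le-1$ and $\gamma(h_3)\le-7$. Then $W$ embeds in $V$, with
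the degree $(m,\epsilon,n)$ going to the weight
$\gamma+(3-m)\alpha_1+(1-\epsilon)\alpha_2+(7-n)\alpha_3$.
\end{lem}
\begin{proof}
(a) The operators $\xi_1$ and $\xi_3$ commute, and every word containing
$\xi_2$ twice vanishes. The element
$\xi_1^2\xi_2-2\xi_1\xi_2\xi_1+\xi_2\xi_1^2$ maps $u_{mn}$ to
$u'_{m+2,n}$ times the second difference of $2m+n-6$ in $m$, which is
zero. The same holds with $\xi_3$ and $n$. These are all the Serre
relations.

(b) Every basis vector is mapped to a non-zero multiple of $u'_{3,7}$
by some word. Hence $W^*$ is generated by the functional $v$ dual to
$u'_{3,7}$. For degree reasons $\xi_1^4v=\xi_2^2v=\xi_3^8v=0$. As a
module over the negative nilpotent subalgebra, $V^*$ is generated by
its highest weight vector, subject only to annihilation by the
$f_i^{1-\gamma(h_i)}$. So there is a graded surjection $V^*\to W^*$.
Its transpose is the embedding.
\end{proof}

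In the deformed setting we consider the relations
\begin{equation}
\begin{gathered}
X_1X_3=p\,X_3X_1,\\
X_i^2X_2-(1+q_i)r_i\,X_iX_2X_i+q_ir_i^2\,X_2X_i^2=0\qquad(i=1,3)
\end{gathered}
\label{eq:serre}
\end{equation}
with parameters in $R$ satisfying
\begin{equation}
p,r_1,r_3\equiv1\bmod\hbar,\qquad q_1,q_3\equiv1-2\hbar\bmod\hbar^2 .
\label{eq:par}
\end{equation}

\begin{lem}
\label{lem:q}
Let $M$ be a $\Z^3$-graded free $R$-module with $\bar M=W$. Let
$X_1,X_2,X_3$ be endomorphisms of $M$ which lift $\xi_1,\xi_2,\xi_3$ and
are homogeneous of the same degrees. Then the $X_i$ do not satisfy
(\ref{eq:serre}) for any parameters as in (\ref{eq:par}).
\end{lem}
\begin{proof}
Suppose that they do. The homogeneous components of $M$ have rank at
most one. Choose generators $u$ and $u'$ in the degrees $(3,0,7)$ and
$(3,1,7)$. For $(m,n)\in P$ put $Y_{mn}=X_3^{7-n}X_1^{3-m}$. This maps
the component of degree $(m,0,n)$ isomorphically onto $Ru$, as it does
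so modulo $\hbar$. Define $v_{mn}$ in that component and $b(m,n)\in R$
by
\[
Y_{mn}v_{mn}=u,\qquad Y_{mn}X_2v_{mn}=b(m,n)\,u' .
\]
Then $b(3,7)$ is a unit. Moreover $b$ vanishes at the four corners,
since $M$ is zero in the corresponding degrees $(m,1,n)$.

We have $Y_{m+1,n}X_1=Y_{mn}$ and $Y_{m,n+1}X_3=p^{3-m}Y_{mn}$. It
follows that $X_1v_{mn}=v_{m+1,n}$ for $m<3$ and
$X_3v_{mn}=p^{3-m}v_{m,n+1}$ for $n<7$. Apply the cubic relations to
$v_{mn}$, followed by $Y_{m+2,n}$ and $Y_{m,n+2}$ respectively. In the
second case a common factor $p^{2(3-m)}$ cancels. For
$c(m,n)=r_1^mr_3^n\,b(m,n)$ we obtain
\begin{align*}
c(m,n)-(1+q_1)\,c(m+1,n)+q_1\,c(m+2,n)&=0 && (m\le1),\\
c(m,n)-(1+q_3)\,c(m,n+1)+q_3\,c(m,n+2)&=0 && (n\le5)
\end{align*}
for $(m,n)\in P$.

We now work over the field $\C((\hbar))$. The solutions of the first
recursion are spanned by $1$ and $q_1^{-m}$, and those of the second by
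$1$ and $q_3^{-n}$. The rows $n=6,7$ of $P$ are complete. So there is a
polynomial $F$, of degree at most one in each of two variables, with
\[
c(m,n)=F(q_1^{-m},q_3^{-n})
\]
on these two rows. The second recursion extends this identity down
each column, hence to all of $P$.

At the corners $F(q_1^{-m},q_3^{2m-6})=0$ for $m=0,1,2,3$. The left hand
side is a linear combination of the $m$-th powers of
\[
1,\qquad q_1^{-1},\qquad q_3^2,\qquad q_1^{-1}q_3^2 ,
\]
whose coefficients are non-zero multiples of those of $F$. Modulo
$\hbar^2$ these four elements are $1$, $1+2\hbar$, $1-4\hbar$ and
$1-2\hbar$, so they are distinct. By Vandermonde's determinant $F=0$.
This contradicts $c(3,7)\ne0$.
\end{proof}

In the classical limit the four exponentials are replaced by the
functions $1,m,n,mn$. These are linearly dependent on the line through
the corners, which is why $W$ exists.

\section{Arbitrary Quantisations}
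\label{sec:any}

We show next that relations of the form (\ref{eq:serre}) hold in every
quantisation of $\lie a$. The proof passes to a graded Hopf algebra and
its coinvariants, as in the lifting method for pointed Hopf algebras
\cite{AS}.

\begin{lem}
\label{lem:serre}
Let $A$ be a quantisation of $\lie a$. Let $d\in\lie h^*$ be injective
on the lattice spanned by the $h_i$, and let $\tilde d\in A$ be a lift.
Then $\xi_1,\xi_2,\xi_3$ have lifts $X_1,X_2,X_3\in A$ such that $X_i$
lies in the generalised $-d(h_i)$-eigenspace of $\ad\tilde d$, and
(\ref{eq:serre}) holds with parameters as in (\ref{eq:par}).
\end{lem}
\begin{proof}
\emph{Step 1: a graded coproduct.} Let $A^\beta$ be the generalised
eigenspace of $\ad\tilde d$ for $-d(h_\beta)$. By (E1) and (E3) these
spaces grade the algebra $A$ by sums of simple roots, lifting the
grading of $U(\lie a)$. Give $A\otimes A$ the total grading, and let
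$I_\beta$ be the sum of its components of degree at least $\beta$. This
is a two-sided ideal. The reduction of $\ad\Delta\tilde d$ on
$(A\otimes A)/I_\beta$ does not have the eigenvalue $-d(h_\beta)$. So
$\Delta A^\beta\subset I_\beta$ by (E2). In the same way the counit
vanishes on $A^\beta$ for $\beta\ne0$.

Let $\Delta_0$ be the degree preserving part of $\Delta$. Taking lowest
components in the bialgebra axioms shows that $(A,\Delta_0)$ is a
graded bialgebra. We have $\Delta_0\equiv\Delta\bmod\hbar$. On lifts of
$\lambda,\xi_i,\xi_i'$ of the appropriate degree,
$\hbar^{-1}(\Delta_0-\Delta_0^{op})$ reduces to the expressions
(\ref{eq:dualcob}). In particular $T=A^0$ is a quantisation of
$\lie h^*$ with zero cobracket.

Each $A^\beta$ is a Hopf bimodule over $T$. Let $N^\beta$ be the space
of coinvariants for the right coaction. It is the image of the
projection $x\mapsto x_{(0)}S(x_{(1)})$. Hence it is free, with reduction
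$U(\lie m\oplus\lie m')_\beta$. The sum of the $N^\beta$ is a subalgebra
and a left $T$-comodule algebra.

\emph{Step 2: separating $\lie m$ from $\lie m'$.} The left coaction on
$N^\beta$ has the form $x\mapsto1\otimes x+\hbar\theta(x)$. The reduction
$\bar\theta$ obeys the Leibniz rule, and (\ref{eq:dualcob}) gives
\[
\bar\theta\xi_i=\alpha_i\otimes\xi_i,\qquad
\bar\theta\xi_i'=-\alpha_i\otimes\xi_i' .
\]
By (D), $N^\beta$ is a right module over $(T^*)^\vee$, whose reduction
is the commutative algebra $U(\lie h)$. Choose $h\in\lie h$ which is
injective on the root lattice, and a lift $\tilde h\in(T^*)^\vee$. Let
$N_+^\beta\subset N^\beta$ be the generalised $\beta(h)$-eigenspace of
$\tilde h$. Its reduction is $U(\lie m)_\beta$. Since $\ad\tilde h$
vanishes modulo $\hbar$, (E3) shows that $N_+^\beta$ is a submodule,
hence a subcomodule.

Suppose that $N'$ is a free comodule whose coaction is
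$x\mapsto1\otimes x+\hbar\theta(x)$ with $\bar\theta(x)=\beta\otimes x$.
By (E2), any comodule map $N'\to N^\beta$ takes values in $N_+^\beta$.
Applying this to multiplication gives
$N_+^\beta N_+^{\beta'}\subset N_+^{\beta+\beta'}$. A grouplike $g\in T$
is congruent to $1$ modulo $\hbar$, so conjugation by $g$ does not change
$\bar\theta$. The same observation therefore gives
$gN_+^\beta g^{-1}\subset N_+^\beta$.

\emph{Step 3: the relations.} Each $N_+^{\alpha_i}$ has rank one. Let
$X_i$ be a generator lifting $\xi_i$. Then
\[
\Delta_0X_i=X_i\otimes1+g_i\otimes X_i,\qquad g_iX_jg_i^{-1}=q_{ij}X_j ,
\]
where $g_i\in T$ is grouplike and $q_{ij}\in R$. The element
$\hbar^{-1}(g_i-1)$ reduces to $\alpha_i$. Thus
$q_{ij}\equiv1-a_{ij}\hbar\bmod\hbar^2$.

Both $X_1X_3$ and $X_3X_1$ generate $N_+^{\alpha_1+\alpha_3}$ and have the
same reduction. This gives the first relation. For $i=1,3$, the elements
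$X_iX_2X_i$ and $X_2X_i^2$ form a basis of $N_+^{2\alpha_i+\alpha_2}$, as
they do modulo $\hbar$. So
\[
X_i^2X_2=a\,X_iX_2X_i-b\,X_2X_i^2
\]
with $a,b\in R$. Apply $\Delta_0$ and take the component in
$A^{\alpha_i+\alpha_2}\otimes A^{\alpha_i}$. After removing the common
factor $g_i\otimes X_i$ on the right, we find
\[
(1+q_{ii})q_{i2}\,X_iX_2
=a\,(X_iX_2+q_{ii}q_{i2}X_2X_i)-b\,(1+q_{ii})X_2X_i .
\]
The products $X_iX_2$ and $X_2X_i$ are linearly independent. Hence
$a=(1+q_{ii})q_{i2}$ and $b=q_{ii}q_{i2}^2$. This is (\ref{eq:serre})
with $q_i=q_{ii}$ and $r_i=q_{i2}$.
\end{proof}

Let $E$ be an $\lie a$-module on which $\lie h^*$ acts locally finitely,
with generalised weights in a finitely generated subgroup of $\lie h$.
We say that $E$ \emph{contains $W$ as a block} if the following holds
for some $\nu\in\lie h$. The sum of the generalised weight spaces with
weights in $\nu+\Z h_1+\Z h_2+\Z h_3$ is isomorphic to $W$ as a module
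over $\xi_1,\xi_2,\xi_3$, the weight $\nu-mh_1-\epsilon h_2-nh_3$
corresponding to the degree $(m,\epsilon,n)$.

\begin{prop}
\label{prop:block}
An $\lie a$-module which contains $W$ as a block is not the reduction of
an $R$-free module over any quantisation of $\lie a$.
\end{prop}
\begin{proof}
Suppose that $M$ is such a module over a quantisation $A$. Choose
$d\in\lie h^*$ injective on the group generated by the $h_i$ and the
weights of $\bar M$. Take $\tilde d$ and $X_i$ from lemma
\ref{lem:serre}. By (E1), the generalised eigenspaces of $\tilde d$ on
$M$ lift the generalised weight spaces of $\bar M$. By (E3), $X_i$ lowers
the weight by $h_i$. The sum of the eigenspaces belonging to
$\nu+\Z h_1+\Z h_2+\Z h_3$ is therefore a graded module of the kind
excluded by lemma \ref{lem:q}.
\end{proof}

\section{Coisotropic Subalgebras}
\label{sec:cois}

We return to the Borel subalgebra $\lie b$ of a Kac--Moody algebra and
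impose the following condition.
\begin{itemize}
\item[$(*)$] There are a node $0\notin\{1,2,3\}$ and a real root
$\gamma$, in which $\alpha_0$ has coefficient $1$, such that
\[
(\gamma,\alpha_1)\le-3,\qquad(\gamma,\alpha_2)\le-1,\qquad
(\gamma,\alpha_3)\le-7 .
\]
\end{itemize}
The coefficient of $\alpha_0$ is called the \emph{level}, and
$\lie b^{(k)}$ denotes the part of $\lie b$ of level $k$.

\begin{lem}
\label{lem:k}
Assume $(*)$. Then $\lie b$ has a finitely generated coisotropic
subalgebra $\lie k$, spanned by root vectors of positive level, with the
following property. The part of $\lie k$ with roots in
$\gamma+\Z\alpha_1+\Z\alpha_2+\Z\alpha_3$ is a copy of $W$ under
$\ad f_1,\ad f_2,\ad f_3$, graded as in lemma \ref{lem:class}(b).
\end{lem}
\begin{proof}
For $i=1,2,3$ we have $(\gamma-\alpha_i,\gamma-\alpha_i)>2$, so
$\gamma-\alpha_i$ is not a root. Thus $\lie g_\gamma$ is the lowest
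weight space of a finite dimensional simple $\lie{sl}_4$-submodule of
$\lie b^{(1)}$. By lemma \ref{lem:class}(b) this submodule contains $W$.

Let $\widetilde W\subset\lie b^{(1)}$ be generated from $W$ by the
operators $\ad f_j$ with $j\ne0$. It is spanned by root vectors. It is
finite dimensional, since only finitely many positive roots lie below a
given one. A word in the $f_j$ involving some $j\notin\{1,2,3\}$ leaves
the coset $\gamma+\Z\alpha_1+\Z\alpha_2+\Z\alpha_3$. Hence the part of
$\widetilde W$ in this coset is $W$.

We have $\delta\lie b^{(1)}\subset\lie b^{(1)}\wedge\lie b^{(0)}$, and
$\xi\mapsto(\id\otimes\xi)\delta$ is a representation on $\lie b^{(1)}$ of
the graded dual of $\lie b^{(0)}$. That dual is generated by $\lie h^*$
and the $\xi_j$ with $j\ne0$. So (\ref{eq:coact}) gives
$\delta\widetilde W\subset\widetilde W\wedge\lie b$.

Let $\lie k$ be the subalgebra generated by $\widetilde W$. By the
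cocycle identity, the $x\in\lie k$ with
$\delta x\in\lie k\wedge\lie b$ form a subalgebra. Hence $\lie k$ is
coisotropic. Its level one part is $\widetilde W$.
\end{proof}

A quantisation of $\lie k$ is not assumed to be graded. The next lemma
provides the operators which separate it by degree. They come from the
coproduct, as in \cite{Oe}.

\begin{lem}
\label{lem:action}
Let $U$ be any quantisation of $\lie b$.(a) There is a Hopf algebra map $\pi:U\to U_3$ onto a quantisation of
$\lie b_3$ which lifts $\lie b\to\lie b_3$.

(b) Let $C\subset U$ be a quantisation of a coisotropic subalgebra
$\lie k\subset\lie u$. Then $C$ is a module over a quantisation of
$\lie a=\lie b_3^*$. On $\bar C=U(\lie k)$, each $\xi\in\lie a$ acts by
a derivation such that
\[
\xi w\in(\id\otimes\xi)\delta w+\C1\qquad\forall w\in\lie k .
\]
\end{lem}
\begin{proof}
(a) Choose $h\in\lie h$ with $\alpha_i(h)=0$ for $i=1,2,3$ and
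$\alpha_i(h)=1$ for all other $i$. Let $\tilde h$ be a lift. The
generalised eigenspaces $U^k$ of $\ad\tilde h$ grade the algebra $U$ by
non-negative integers. Let $\pi:U\to U_3$ be the quotient by the ideal
$\bigoplus_{k>0}U^k$. Then $U_3$ is free, with reduction $U(\lie b_3)$.

The map $(\pi\otimes\pi)\Delta$ intertwines $\ad\tilde h$ with an
operator which vanishes modulo $\hbar$, because $h$ is central in
$\lie b_3$. By (E2) it annihilates $U^k$ for $k>0$. So does the counit.
Hence the coalgebra structure descends to $U_3$.

(b) Let $O=\Hom_R(U_3,R)$. It acts on $C$ by
$\phi\triangleright c=(\id\otimes\phi\pi)\Delta c$. On $U(\lie k)$ the
map $\bar\pi$ is the counit. Together with $C\cap\hbar U=\hbar C$ this
gives
\[
(\id\otimes\pi)\Delta c=c\otimes1+\hbar\theta(c),\qquad
\theta(c)\in C\otimes U_3 .
\]
Thus $O^+\triangleright C\subset\hbar C$, and $C$ is an $O^\vee$-module by
(D). Let $\xi$ be the reduction of $\hbar^{-1}\phi$ with $\phi\in O^+$.
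It acts on $\bar C$ by $(\id\otimes\bar\phi)\bar\theta$. This is a
derivation, since $(\id\otimes\pi)\Delta$ is multiplicative.

For $w\in\lie k$ choose a lift $\tilde w\in C$, and write
\[
\Delta\tilde w=\tilde w\otimes1+1\otimes\tilde w+\hbar\eta .
\]
Then $\eta\in C\otimes U$ and $\bar\eta-\bar\eta^{21}=\delta w$. We obtain
\[
\hbar^{-1}\phi\triangleright\tilde w
=\hbar^{-1}\phi(\pi\tilde w)\,1+(\id\otimes\phi\pi)\eta .
\]
The second tensor factor of $\bar\eta^{21}$ lies in $U(\lie k)$, on
which $\bar\phi\bar\pi$ vanishes. So the last term reduces to
$(\id\otimes\xi)\delta w$, as required.
\end{proof}

\begin{thm}
\label{thm:cois}
Let $\lie b$ be the Borel subalgebra, with its standard cobracket, of a
symmetric Kac--Moody algebra satisfying $(*)$. Then $\lie b$ contains a
finitely generated coisotropic subalgebra which has no quantisation in
any quantisation of $\lie b$.
\end{thm}
\begin{proof}
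Take $\lie k$ from lemma \ref{lem:k}. It lies in $\lie u$. Suppose that
$C$ is a quantisation of $\lie k$. By lemma \ref{lem:action}, $C$ is a
module over a quantisation of $\lie a=\lie b_3^*$. The action of $\lie a$
on $U(\lie k)$ preserves the Poincar\'e--Birkhoff--Witt filtration. On
the associated graded algebra $S(\lie k)$ it is the action by
derivations given by (\ref{eq:coact}).

In particular $\lie h^*$ acts locally finitely on $U(\lie k)$, and its
generalised weights are of the form $h_\beta$. Every element of $\lie k$
has positive level. So a weight $h_\beta$ with $\beta$ of level one
occurs in $S^j(\lie k)$ only for $j=1$. The corresponding generalised
weight spaces of $U(\lie k)$ therefore lie in $\C1\oplus\lie k$. They
project isomorphically onto the root spaces of $\lie k$, compatibly with
$\xi_1,\xi_2,\xi_3$. By lemma \ref{lem:k} and (\ref{eq:coact}),
$U(\lie k)$ contains $W$ as a block, with $\nu=h_\gamma+3h_1+h_2+7h_3$.
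This contradicts proposition \ref{prop:block}.
\end{proof}

\begin{cor}
The conclusion of theorem \ref{thm:cois} holds in the following cases.

(a) The Cartan matrix is
\[
\begin{pmatrix}
2&-3&-1&-7\\ -3&2&-1&0\\ -1&-1&2&-1\\ -7&0&-1&2
\end{pmatrix}.
\]
Here $\lie k$ is generated by $36$ elements.

(b) The Cartan matrix is symmetric and indecomposable, and its diagram
properly contains a full subdiagram of affine type other than
$A_1^{(1)}$ and $A_2^{(1)}$. This includes $E_n$ for all $n\ge10$.
\end{cor}
\begin{proof}
(a) Number the nodes $0,1,2,3$ and take $\gamma=\alpha_0$. Then
$\widetilde W=W$.

(b) The affine subdiagram contains one of type $A_3$, which we number
$1,2,3$. Let $\iota$ be its minimal positive imaginary root. Choose a node
$0$ outside the affine subdiagram and joined to it, so that
$\ell=-(\alpha_0,\iota)\ge1$. For $\beta$ in the root lattice of $A_3$,
the affine Weyl group contains a translation mapping $\alpha_0$ to a real
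root $\gamma\in\alpha_0-\ell\beta+\Z\iota$, see \cite[\S6.5]{Ka}. Take
$\beta=4(3\alpha_1+4\alpha_2+3\alpha_3)$. Then $(\beta,\alpha_i)=8$, and so
$(\gamma,\alpha_i)\le-8$ for $i=1,2,3$.
\end{proof}

Since every quantisation of $\lie b$ is excluded, there can be no
quantisation procedure for coisotropic subalgebras in the generality of
\cite{EK}. This remains so if the quantisation of the ambient Lie
bialgebra is allowed to depend on the subalgebra.

\section{Differential Calculi on $GL_n$}
\label{sec:calc}

Let $U$ be any quantisation of $\lie{gl}_n$ with its standard cobracket,
and put $O=\Hom_R(U,R)$. We thus work in the formal neighbourhood of the
identity $e\in GL_n$. Let $\Omega^1$ be the classical bimodule of
one-forms. A \emph{deformation of $\Omega^1$} is an $O$-bimodule
$\Gamma$, free of finite rank as a right $O$-module, with
$\bar\Gamma=\Omega^1$. A first order calculus deforming the classical one
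is such a bimodule together with a differential. The \emph{preconnection}
of $\Gamma$ is
\[
\nabla_{\bar f}\,\bar\omega=\hbar^{-1}(f\omega-\omega f)\bmod\hbar .
\]

A \emph{pre-Lie structure} on $\lie a=\lie{gl}_n^*$ is a product $\circ$
whose commutator is the Lie bracket and for which $x\mapsto x\circ(\cdot)$
is a representation. Majid and Tao \cite[\S\S2.3 and 4]{MT} show that
such products correspond to the flat, Poisson-compatible, left-covariant
preconnections. In the left-invariant trivialisation of $\Omega^1$ the
correspondence reads $\nabla_f\omega=\{f,\omega\}+df\circ\omega$. The
Poisson bracket vanishes at $e$, so
\begin{equation}
(\nabla_f\omega)_e=(df)_e\circ\omega_e .
\label{eq:fibre}
\end{equation}

\begin{lem}
\label{lem:prelie}
For $n\ge40$ there is a pre-Lie structure on $\lie a=\lie{gl}_n^*$ whose
left regular module contains $W$ as a block.
\end{lem}
\begin{proof}
Let $\lie t$ and $\lie t^0$ be the lower triangular and the strictly
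lower triangular $n\times n$ matrices. The Lie algebra $\lie a$ consists of
the pairs $(x,x')\in\lie t\oplus\lie t$ with equal diagonals. Here
$\xi_i=(E_{i+1,i},0)$, and $\lambda\in\lie h^*$ has the diagonal entries
$\lambda(E_{jj})$. Weights are thus diagonal matrices.

Give the vectors of degree $(m,\epsilon,k)$ in $W$ the weight
$E_{11}-mh_1-\epsilon h_2-kh_3$. This makes $W$ a module over $\lie t$,
acting through the upper left $4\times4$ block. Order the basis of $W^*$
so that the dual representation $\rho$ is lower triangular. Define a Lie
algebra map $\sigma:\lie t\to\lie t$ by the block diagonal matrix
\[
\sigma(x)=\diag(0_4,\rho(x),0_{n-40}) .
\]
The upper left block of $\sigma(x)$ is zero, so $\sigma^2=0$.

Let $\lie a$ act on $\lie t\oplus\lie t$ by
\[
(x,x')\cdot(y,y')=(xy-y\sigma(x),\;x'y'-y'\diag x'),
\]
where $\diag x'$ is the diagonal part of $x'$. Then
$E=\lie t\oplus\lie t^0$ is a submodule, and
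\[
c(x,x')=(x,x')\cdot(1,1)=(x-\sigma x,\;x'-\diag x')
\]
is a $1$-cocycle $\lie a\to E$. It is bijective because $\sigma^2=0$.
Hence $a\circ b=c^{-1}(a\cdot c(b))$ is a pre-Lie structure whose left
regular module is isomorphic to $E$.

The weights of the summand $\lie t^0$ have trace $0$. In the summand
$\lie t$, the matrix unit $E_{jk}$ has weight $E_{jj}$ unless
$5\le k\le40$. For those $k$ its weight is $E_{jj}$ plus a weight of $W$.
So the weights in $E_{nn}+E_{11}+\Z h_1+\Z h_2+\Z h_3$ are exactly those
of the $E_{nk}$ with $5\le k\le40$. Left multiplication by
$\xi_1,\xi_2,\xi_3$ annihilates these matrices. The action on their span
is therefore dual to $\rho$, which makes the span a copy of $W$.
\end{proof}

\begin{thm}
\label{thm:calc}
For $n\ge40$, the standard Poisson--Lie group $GL_n$ carries a flat,
Poisson-compatible, left-covariant preconnection which is not the
preconnection of a deformation of $\Omega^1$ over any quantisation. In
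particular it is not the limit of a first order differential calculus,
covariant or not.
\end{thm}
\begin{proof}
Take the preconnection given by lemma \ref{lem:prelie}, and suppose that
it belongs to $\Gamma$. The left $O$-module $M=\Gamma/\Gamma O^+$ is free
over $R$, and $\bar M$ is the cotangent space $\lie a$ at $e$. For
$f\in O^+$ we have
\[
f[\omega]=[f\omega-\omega f]\in\hbar M .
\]
By (D), $M$ is a module over the quantisation $O^\vee$ of $\lie a$. By
(\ref{eq:fibre}), its reduction is the left regular module of $\circ$.
This contains $W$ as a block, contradicting proposition
\ref{prop:block}.
\end{proof}

\section{Remarks on the Scope of the Results}
\label{sec:rem}

The slope of the staircase is essential. If the corners lie on a line
$m+n=\text{const}$, the four elements in the proof of lemma \ref{lem:q}
become $1,q_1^{-1},q_3,q_1^{-1}q_3$. Two of them coincide in the
Drinfeld--Jimbo case $q_1=q_3$, and the obstruction disappears. For our
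slope they are already separated at first order in $\hbar$. This is why
no choice of higher order terms in the quantisation can help.

Condition $(*)$ cannot hold in finite type, where pairings of roots with
simple roots are at least $-2$. Theorem \ref{thm:cois} therefore says
nothing about coisotropic subalgebras of finite dimensional Lie
bialgebras. It does show that a positive result for them must use
finite dimensionality in an essential way. The theorem also concerns
coideal subalgebras only. We make no claim about quantisations of the
associated homogeneous space in which the base point is not preserved.

Theorem \ref{thm:calc} concerns one preconnection and does not exclude
other calculi of classical dimension on $GL_n$. It shows that the
semiclassical conditions of \cite{BM,MT}, though necessary, are not
sufficient. The obstruction occurs in the bimodule of one-forms itself,
whereas the metacurvature of \cite{Ha2} obstructs the extension to higher
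forms. We have not tried to minimise the bound $n\ge40$.

\appendix
\section*{Appendix: Generalised eigenspaces}

We prove (E1)--(E3). By assumption $\bar M$ is a torsion $\C[D]$-module.
The quotient $M/\hbar^kM$ has a finite filtration with all factors
isomorphic to $\bar M$, so it is a torsion module as well. It is
therefore the direct sum of its $(D-a)$-primary components. These are
$R$-submodules, and the decompositions for different $k$ are compatible.
Passing to the inverse limit gives $M=\bigoplus_aM^a$, compatibly with
reduction. A direct summand of a topologically free module is
topologically free. This proves (E1).

Statement (E2) follows from the definition of $M^a$. For (E3), use
\[
(D-a-b)^k(xy)=\sum_{j=0}^k\binom kj
\big((D-a)^jx\big)\big((D-b)^{k-j}y\big).
\]
If $x$ and $y$ lie in the generalised eigenspaces for $a$ and $b$, the
right hand side tends to zero as $k\to\infty$.

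\begin{thebibliography}{99}

\bibitem{AS} N.~Andruskiewitsch and H.-J.~Schneider, \emph{Pointed Hopf
algebras}, in: New Directions in Hopf Algebras, MSRI Publ.\ 43,
Cambridge University Press, 2002, 1--68.

\bibitem{BM} E.~J.~Beggs and S.~Majid, \emph{Semiclassical differential
structures}, Pacific J.\ Math.\ 224 (2006), 1--44.

\bibitem{Bo} M.~Bordemann, \emph{(Bi)modules, morphisms, and reduction
of star-products: the symplectic case, foliations, and obstructions},
Trav.\ Math.\ 16 (2005), 9--40.

\bibitem{CG} N.~Ciccoli and F.~Gavarini, \emph{A quantum duality
principle for coisotropic subgroups and Poisson quotients}, Adv.\ Math.\
199 (2006), 104--135.

\bibitem{Dr} V.~G.~Drinfeld, \emph{Quantum groups}, Proc.\ ICM (Berkeley
1986), Amer.\ Math.\ Soc., 1987, 798--820.

\bibitem{Dr2} V.~G.~Drinfeld, \emph{On some unsolved problems in quantum
group theory}, Lecture Notes in Math.\ 1510, Springer, 1992, 1--8.

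\bibitem{EK} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie
bialgebras I, II}, Selecta Math.\ 2 (1996), 1--41, and 4 (1998),
213--231.

\bibitem{Ga} F.~Gavarini, \emph{The quantum duality principle}, Ann.\
Inst.\ Fourier 52 (2002), 809--834.

\bibitem{Ha} E.~Hawkins, \emph{Noncommutative rigidity}, Comm.\ Math.\
Phys.\ 246 (2004), 211--235.

\bibitem{Ha2} E.~Hawkins, \emph{The structure of noncommutative
deformations}, J.\ Differential Geom.\ 77 (2007), 385--424.

\bibitem{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Right coideal
subalgebras of Nichols algebras and the Duflo order on the Weyl
groupoid}, Israel J.\ Math.\ 197 (2013), 139--187.

\bibitem{Ka} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, third
edition, Cambridge University Press, 1990.

\bibitem{Ko} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv.\
Math.\ 267 (2014), 395--469.

\bibitem{Le} G.~Letzter, \emph{Symmetric pairs for quantized enveloping
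algebras}, J.\ Algebra 220 (1999), 729--767.

\bibitem{MT} S.~Majid and W.-Q.~Tao, \emph{Noncommutative differentials
on Poisson--Lie groups and pre-Lie algebras}, Pacific J.\ Math.\ 284
(2016), 213--256; arXiv:1412.2284.

\bibitem{Oe} R.~Oeckl, \emph{Classification of differential calculi on
$U_q(\lie b_+)$, classical limits, and duality}, J.\ Math.\ Phys.\ 40
(1999), 3588--3603.

\bibitem{Oh} J.~Ohayon, \emph{Quantization of coisotropic subalgebras in
complex semisimple Lie algebras}, preprint, 2010.

\bibitem{Wi} T.~Willwacher, \emph{A counterexample to the quantizability
of modules}, Lett.\ Math.\ Phys.\ 81 (2007), 265--280.

\bibitem{Za} M.~Zambon, \emph{A construction for coisotropic subalgebras
of Lie bialgebras}, J.\ Pure Appl.\ Algebra 215 (2011), 411--419.

\end{thebibliography}

\end{document}
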